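\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tbp}{\textsc{3d-bp}\xspace}

\title{A Simple 6-Approximation for Three-Dimensional Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider 3D Bin Packing (\tbp), which asks for an axis-aligned packing of given cuboids, without rotation, into as few unit cubes as possible. Kar, Khan, and Rau (ICALP, 2025) proved that the problem has a polynomial-time algorithm with absolute approximation ratio $6$. Their proof builds on asymptotic approximation algorithms for 3D Strip Packing and for \tbp, and on an approximation scheme for the Generalized Assignment Problem.

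We give a short proof of this theorem that needs none of these tools. Apart from a constant number of large items, everything is grouped greedily into horizontal layers, and the layers are stacked by First Fit. The only result used without proof is Steinberg's area condition for packing rectangles. With a different choice of one constant, the same algorithm uses at most $\max\{6,\,5\,\opt\}$ bins.
\end{abstract}

\section{Introduction}

Packing boxes into containers is a basic task in loading and cutting. Its standard model is 3D Bin Packing (\tbp). We are given cuboids (items) with sides at most $1$, and must translate them into unit cubes (bins) so that their interiors are disjoint and the number of bins is minimum. We write $\opt$ for this minimum. An algorithm has \emph{absolute} approximation ratio $\alpha$ if it uses at most $\alpha\,\opt$ bins on every instance. The \emph{asymptotic} ratio requires this only in the limit $\opt\to\infty$.

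Unless $\mathrm{P}=\mathrm{NP}$, no absolute ratio below $2$ is possible, even in two dimensions~\cite{FMW}, where the ratio $2$ is attained~\cite{HJPSS}. In three dimensions, Csirik and van Vliet~\cite{CV} obtained an asymptotic ratio of about $4.84$, and Caprara~\cite{Caprara} lowered it to about $2.86$. These bounds say little about instances that fit into a few bins. For those, the Strip Packing algorithm of Buchwald and Scheithauer~\cite{BS} yields an absolute ratio of $11$, as noted in~\cite{KKR}.

Kar, Khan, and Rau~\cite{KKR} improved the absolute ratio to $6$. To our knowledge, theirs is the only proof of this bound so far. It calls Caprara's algorithm when $\opt$ exceeds a large constant. Otherwise, it separates the large items from three classes of thin items, one class per axis. Two or all three of these classes are packed by the $(3/2+\varepsilon)$-asymptotic approximation of Jansen and Pr\"adel~\cite{JP} for 3D Strip Packing, each along its own axis. Reaching $6$ then takes a shifting argument, a case distinction on the volume of the large items, a discretization of their positions, and an approximation scheme for the Generalized Assignment Problem (GAP)~\cite{GGIHKW}.

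\subsection{Our contribution}

We give an elementary proof of their theorem.

\begin{theorem}[{\cite[Theorem 1]{KKR}}]\label{thm:main}
\tbp admits a polynomial-time algorithm with absolute approximation ratio $6$.
\end{theorem}

The idea is to pack all three thin classes along the \emph{same} axis. An item of small width or depth may be tall, but its base is tiny. Such items can therefore be grouped into horizontal layers that cover almost half of the floor of a bin. If we do so in order of height, then each layer but the first is paid for by its predecessor. We give the first layer of each of these two classes its own bin. The other layers have total height about twice the volume of the two classes, and they fit into $3\,\opt$ bins when $\opt$ is bounded.

The items of small height are less efficient, since their layers may cover only a quarter of the floor. However, we may name the axes so that this class has volume at most $\opt/3$. Its layers are very flat, and they fit into the space left in the same $3\,\opt$ bins. The large items take $\opt$ further bins, so the total is $4\,\opt+2\le 6\,\opt$. The same layering argument, applied to all items at once, settles the case $\opt\ge5$. Table~\ref{tab:comparison} compares the two proofs.

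\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Proof in \cite{KKR}} & \textbf{This paper}\\
\hline
Large $\opt$ & Caprara's algorithm & layers and First Fit\\
Thin items & Jansen--Pr\"adel algorithm, layers, GAP & layers and First Fit\\
Large items & discretized positions and slots, or strips & enumeration\\
Medium items & shifting argument and repacking & no such class\\
\hline
\end{tabular}
\caption{Ingredients of the two proofs. Both use Steinberg's algorithm to build layers.}
\label{tab:comparison}
\end{table}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and recalls three standard tools. Section~\ref{sec:six} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conc} concludes.

\subsection{Related work}

Several of our ingredients are borrowed. From~\cite{KKR} we take the separate treatment of bounded $\opt$, the partition into large items and three thin classes, the enumeration for large items, and the choice of a thin class of least volume. Building layers and then packing them as one-dimensional items goes back to Chung, Garey, and Johnson~\cite{CGJ}, and also underlies~\cite{Caprara}. Charging a layer to its predecessor is the classical analysis of Next-Fit-Decreasing-Height~\cite{CGJT}. The layers of Lemma~\ref{lem:general} and the constant $13/4$ are essentially due to Li and Cheng~\cite{LC}. We use the version based on Steinberg's algorithm, as in~\cite{DHJTT,JKKST,KKR}. The thresholds $1/2$ and $1/3$ in Lemma~\ref{lem:ffd} are familiar from the $3/2$ bound for First Fit Decreasing~\cite{SL}. What we add is the way these pieces are combined in Section~\ref{sec:small}.

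Kar, Khan, and Rau also obtain an asymptotic ratio of about $2.54$ for \tbp, and results on minimum volume bounding boxes. Those are separate theorems, which we do not treat. For a survey of the area, see~\cite{CKPT}.

\section{Preliminaries}\label{sec:prelim}

The input is a nonempty set $I$ of items. Item $i$ has rational width, depth, and height $w_i,d_i,h_i\in(0,1]$, base area $a(i):=w_id_i$, and volume $v(i):=a(i)h_i$. For a function $f$ on items and a set $T$, we write $f(T):=\sum_{i\in T}f(i)$. Throughout, $k:=\opt\ge1$, so $v(I)\le k$. The algorithms do not need to know $k$.

A \emph{layer} is a set of items whose bases can be packed into the unit square. The \emph{height} of a set of items is the height of its tallest member. Layers whose heights sum to at most $1$ can be stacked in one bin.

\subsection{Steinberg's algorithm}

\begin{theorem}[\cite{Steinberg}]\label{thm:steinberg}
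Consider rectangles of total area $A$, maximum width $w\le1$, and maximum depth $d\le1$. If
$2A\le 1-\max\{2w-1,0\}\cdot\max\{2d-1,0\}$,
then they can be packed into the unit square, without rotation, in polynomial time.
\end{theorem}

In particular, a set $G$ with $a(G)\le1/2$ is a layer if all its widths, or all its depths, are at most $1/2$. This is the only case we use.

\subsection{First Fit Decreasing}

\emph{First Fit} takes layers one at a time and stacks each in the first bin with enough free height. It opens a new bin only if there is no such bin. \emph{First Fit Decreasing} (FFD) does the same after sorting the layers by non-increasing height.

\subsection{Packing a constant number of items}

\begin{lemma}[folklore]\label{lem:enum}
For every constant $N$, an optimal packing of at most $N$ items can be found in polynomial time.
\end{lemma}

\begin{proof}
Two items in a bin have disjoint interiors if and only if, along one of the three axes, one of them ends no later than the other begins. Try every partition into bins and, for each pair sharing a bin, each of these six alternatives. This gives a constant number of systems of linear inequalities in the coordinates of the items. Solve them all, and return a feasible solution with the fewest bins.
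\end{proof}

\section{Absolute 6-approximation for 3D-BP}\label{sec:six}

Theorem~\ref{thm:main} will follow from two bounds, one for large $k$ and one for small $k$.

\begin{proposition}\label{pro:large}
A packing of $I$ into at most $\frac{39}{8}k+\frac{11}{2}$ bins can be computed in polynomial time.
\end{proposition}

\begin{proposition}\label{pro:small}
For every fixed integer $K\ge1$, there is a polynomial-time algorithm that returns a packing of $I$ into at most $4k+2$ bins whenever $k\le K$.
\end{proposition}

Both rest on one greedy rule. Let $T\subseteq I$ be partitioned into classes, and give each item $i\in T$ a weight $p(i)>0$. Scan each class in non-increasing order of height, adding items to the current \emph{group}. Close the group as soon as its weight is at least $1$, and start a new one. The last group of a class consists of whatever remains. By construction:
\begin{itemize}
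\item[(G1)] every group, except possibly the last of its class, has weight at least $1$;
\item[(G2)] every group, with its last item removed, has weight less than $1$.
\end{itemize}
We call the first group of each class a \emph{head}, and all other groups \emph{tails}. Let $H$ be the sum of the heights of all tails, and let $N(t)$ be the number of tails of height more than $t$.

\begin{lemma}\label{lem:charge}
We have $H\le\sum_{i\in T}p(i)h_i$, and $N(t)\le p(\{i\in T: h_i>t\})$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Consider a tail of height $s$, and let $G$ be the preceding group of its class. Every item of $G$ has height at least $s$, and $p(G)\ge1$ by (G1). Hence $s\le\sum_{i\in G}p(i)h_i$. If $s>t$, then $G$ also contributes at least $1$ to $p(\{i\in T:h_i>t\})$. Distinct tails have disjoint predecessors, so summing gives both claims.
\end{proof}

The next lemma turns these bounds into a number of bins.

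\begin{lemma}\label{lem:ffd}
Let $\rho\ge1$. Suppose that all groups are layers, and that every layer $G\subseteq T$ (whether or not it is a group) satisfies $p(G)\le\rho$. Then FFD packs the tails into at most $(3\rho k+1)/2$ bins.
\end{lemma}

\begin{proof}
Fix an optimal packing of $I$. For $z\in(0,1)$, let $P(z)$ be the total weight of the items of $T$ whose interior meets the horizontal plane at height $z$ of their bin. Within each bin these items form a layer, so $P(z)\le\rho k$. An item of height more than $1/2$ is counted in $P(1/2)$. An item of height more than $1/3$ is counted in $P(1/3)$ or in $P(2/3)$. Also, $\sum_{i\in T}p(i)h_i=\int_0^1P(z)\,dz$. Thus Lemma~\ref{lem:charge} gives
\[
H\le\rho k,\qquad N(1/2)\le\rho k,\qquad N(1/3)\le2\rho k .
\]

Suppose FFD uses $m$ bins. We must show $2m-1\le3\rho k$, and may assume $m\ge2$. Consider the moment when the last bin is opened, by a tail of height $t$. Each of the other $m-1$ bins is then filled to more than $1-t$, by tails of height at least $t$.

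If $t\le1/3$, then the first bin and the new tail together have height more than $1$, and the other $m-2$ bins are filled to more than $2/3$. Hence $2m-1=3\left(1+\frac23(m-2)\right)\le3H\le3\rho k$.

If $t>1/3$, then each of the other $m-1$ bins holds either a tail of height more than $1/2$, or at least two tails. Indeed, a single tail of height at most $1/2$ would leave room for the new one, which is no taller. So each of these bins contributes at least $2$ to $N(1/2)+N(1/3)$, and the new tail contributes at least $1$. Hence $2m-1\le N(1/2)+N(1/3)\le3\rho k$.
\end{proof}

It remains to choose classes and weights for which the groups are layers. In each choice below, the packing of the bases is either explicit or computed by Theorem~\ref{thm:steinberg}.

\subsection{Case 1: Large optimum}\label{sec:large}

Call an item \emph{broad} if $w_i>1/2$ and $d_i>1/2$. Let $p^*(i):=1$ for broad items, and $p^*(i):=3a(i)$ for all others. A broad item has base area more than $1/4$, so $p^*(i)\le4a(i)$ for every item.

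\begin{lemma}\label{lem:general}
Any $T\subseteq I$ can be partitioned into at most five classes whose groups, under the weight $p^*$, are layers. Moreover, $p^*(G)\le13/4$ for every layer $G$.
\end{lemma}

\begin{proof}
The broad items form one class, whose groups are single items. The items with $w_i\le1/2$ form two classes.
\begin{itemize}
\item Those with $a(i)>1/6$ have weight more than $1/2$. By (G2), a group has at most two of them, and they fit side by side.
\item For those with $a(i)\le1/6$, (G2) shows that a group has base area less than $1/3+1/6=1/2$. It is a layer by Theorem~\ref{thm:steinberg}.
\end{itemize}
The remaining items have $d_i\le1/2$, and form two more classes in the same way.

A layer without a broad item has weight at most $3$. A layer has at most one broad item, since the base of such an item contains the center of the square in its interior. If it has one, its other items have base area less than $3/4$ in total, and its weight is at most $1+3\cdot\frac34=\frac{13}4$.
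\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:large}]
Apply Lemma~\ref{lem:general} to $T=I$. Give each head its own bin, and pack the tails by FFD. By Lemma~\ref{lem:ffd} with $\rho=13/4$, this takes at most $5+\frac12\left(\frac{39}4k+1\right)=\frac{39}8k+\frac{11}2$ bins.
\end{proof}

\subsection{Case 2: Bounded optimum}\label{sec:small}

We now prove Proposition~\ref{pro:small}. Put $\mu:=1/(40K)$, and let $L$ be the set of \emph{large} items, those with all three sides more than $\mu$. Assign every other item to exactly one of $I_w$, $I_d$, $I_h$, so that items in these sets have width, depth, and height at most $\mu$, respectively. Since the bins are cubes, we may rename the axes, for all items at once, so that $I_h$ has the least volume of the three sets. Then $v(I_h)\le k/3$.

Each large item has volume more than $\mu^3$. If $|L|>K/\mu^3$, then $k>K$, and the algorithm stops without output. Otherwise it packs $L$ into at most $k$ bins by Lemma~\ref{lem:enum}, and packs the other items as follows. In the analysis we assume $k\le K$, so that $\mu k\le1/40$.

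\begin{lemma}\label{lem:thin}
The items of $I_w\cup I_d\cup I_h$ can be packed into at most $3k+2$ bins in polynomial time.
\end{lemma}

\begin{proof}
\emph{Packing $I_w$ and $I_d$.}
Group these two classes using the weight $p(i):=\rho\,a(i)$, where $\rho:=2+5\mu$. Each of their items has base area at most $\mu$. By (G2), each group has base area less than $1/\rho+\mu$. This is at most $1/2$, because $\rho(1-2\mu)=2+\mu-10\mu^2\ge2$. All widths in $I_w$, and all depths in $I_d$, are at most $1/2$. So every group is a layer by Theorem~\ref{thm:steinberg}.

Give each of the at most two heads its own bin, and set these bins aside. Pack the tails of both classes together by FFD. Every layer has base area at most $1$, and hence weight at most $\rho$. By Lemma~\ref{lem:ffd}, the number of bins used for the tails is at most
\[
\frac{3\rho k+1}{2}=3k+\frac{15\mu k+1}{2}<3k+1,
\]
that is, at most $3k$. By Lemma~\ref{lem:charge}, these tails have total height at most $\rho\,v(I_w\cup I_d)$.

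\smallskip\noindent
\emph{Adding $I_h$.}
Split $I_h$ into layers by Lemma~\ref{lem:general}. Each has height at most $\mu$, and at most five are heads. By Lemma~\ref{lem:charge} and $p^*\le4a$, all these layers together have height at most $4v(I_h)+5\mu$. Add all of them to the FFD packing by First Fit, opening new bins when necessary.

Suppose that this opens a $(3k+1)$-st bin. Then each of the first $3k$ bins is filled to more than $1-\mu$, so the stacked layers have total height more than $(3-3\mu)k$. On the other hand, their total height is at most
\begin{align*}
(2+5\mu)\,v(I_w\cup I_d)+4v(I_h)+5\mu
&\le 2v(I)+2v(I_h)+10\mu k\\
&\le\left(\tfrac83+10\mu\right)k .
\end{align*}
This forces $13\mu>1/3$, contradicting $\mu\le1/40$. So we use at most $3k$ bins besides the two set aside.
\end{proof}

Together with the bins for $L$, this gives at most $4k+2$ bins, which proves Proposition~\ref{pro:small}.

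\medskip\noindent
\textbf{Overall algorithm:}
Run the algorithm of Proposition~\ref{pro:large} and that of Proposition~\ref{pro:small} with $K=4$, and return the best packing found. If $1\le k\le4$, it has at most $4k+2\le6k$ bins. If $k\ge5$, then $\frac98k\ge\frac{11}2$, so it has at most $\frac{39}8k+\frac{11}2\le6k$ bins. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:five}
With $K=43$, the same algorithm uses at most $\max\{6,5k\}$ bins. Indeed, $4k+2$ equals $6$ for $k=1$ and is at most $5k$ for $k\ge2$, while $\frac{39}8k+\frac{11}2\le5k$ for $k\ge44$.
\end{remark}

\section{Conclusion}\label{sec:conc}

The absolute ratio $6$ for \tbp follows from greedy layers, First Fit, and an enumeration for constantly many items. By Remark~\ref{rem:five}, a $5$-approximation would follow from an algorithm that uses five bins on instances that fit into one. We leave this open. The enumeration is the only expensive step, and its constant is very large. It would be useful to reach the ratio $6$ without it.

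\end{document}
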